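\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage{hyperref}

\setenumerate{label=\textnormal{(\arabic*)}}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\HMag}{\mathsf{HMag}}
\newcommand{\uHMag}{\mathsf{uHMag}}
\newcommand{\Msc}{\mathsf{Msc}}
\newcommand{\cMsc}{\mathsf{cMsc}}
\newcommand{\HGrp}{\mathsf{HGrp}}
\newcommand{\Can}{\mathsf{Can}}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\separate}{\bigskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

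\title[Universal constructions for mosaics and hypergroups]{Universal constructions for hypermagmas, mosaics, and hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura and Reyes showed that hypermagmas and mosaics admit the standard categorical constructions, while hypergroups lack many of them. We give a short proof of their main results. Colimits, free objects, and tensor products are all obtained from one argument with generators and relations. The negative results all come from the fact that any mosaic becomes a hypergroup when two elements are adjoined. This fact also gives an exact criterion: a diagram of hypergroups has a colimit if and only if its colimit as a diagram of mosaics is associative. Along the way we replace a faulty counterexample for coequalizers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

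In a hypergroup, the product of two elements is a nonempty set of elements. The commutative hypergroups, called canonical, serve as the additive structures of hyperrings and hyperfields, so one would like to treat them as one treats abelian groups. Nakamura and Reyes~\cite{NR} found that the obstacle is associativity. Dropping this axiom and allowing empty products, they arrived at \emph{mosaics}, whose category is far better behaved. Later work on quotients~\cite{JNR} and on valuations~\cite{Linzi} builds on their theorems, and we know of no proof other than the original one. Our purpose is to give a simpler proof. The categories involved are:
\begin{itemize}
\item $\HMag$ and $\uHMag$, of hypermagmas and unital hypermagmas;
\item $\Msc$ and $\cMsc$, of mosaics and commutative mosaics;
\item $\HGrp$ and $\Can$, of hypergroups and canonical hypergroups.
\end{itemize}
All definitions are given below, and $\Z_n$ denotes the cyclic group of order $n$.

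\separate

The three theorems that follow are Theorems~1.1, 1.2, and~1.4 of~\cite{NR}. The first draws the basic contrast between the two kinds of category.

\begin{theorem}\label{thm:A}
Each of $\HMag$, $\uHMag$, $\Msc$, and $\cMsc$ has all small limits, all small colimits, and a free object on every set.

Small products, kernels, and cokernels exist in $\HGrp$ and in $\Can$. Neither of these two categories has all binary coproducts, all equalizers, or all coequalizers.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:limits} and Corollary~\ref{cor:colimits} with Propositions~\ref{prop:cokernels} and~\ref{prop:bad limits}.
\end{proof}

The second identifies the various kinds of subobject and quotient.

\begin{theorem}\label{thm:B}
The categories $\HMag$, $\uHMag$, $\Msc$, and $\cMsc$ are regular. In each of them, a morphism is
\begin{itemize}
\item monic if and only if it is injective, and epic if and only if it is surjective;
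\item a regular monomorphism if and only if it is coshort, and a regular epimorphism if and only if it is short.
\end{itemize}
In the last three, the normal monomorphisms are, up to isomorphism, the inclusions of nonempty strict absorptive subhypermagmas, and the normal epimorphisms are the unitizations relative to nonempty subsets.
\end{theorem}

\begin{proof}
See Subsection~\ref{sub:morphisms}.
\end{proof}

The third concerns tensor products. For morphisms $f,g \colon M \to N$, put
\begin{equation}\label{eq:hom}
f \star g = \{\text{morphisms } h \colon M \to N \mid h(x) \in f(x) \star g(x) \text{ for all } x \in M\}.
\end{equation}

\begin{theorem}\label{thm:C}
On each of $\HMag$, $\uHMag$, and $\cMsc$ there is a closed symmetric monoidal structure whose product represents bimorphisms, whose unit is free on one generator, and whose internal hom is the set of morphisms with the hyperoperation~\eqref{eq:hom}.

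In contrast, \eqref{eq:hom} fails to make $\Can(\Z_2,H)$ a hypergroup for some canonical hypergroup $H$, and for $V = \Z_2 \times \Z_2$ no object of $\Can$ represents $\Bim_{\Can}(V,V;-)$.
\end{theorem}

\begin{proof}
This is Theorem~\ref{thm:monoidal} together with Proposition~\ref{prop:bad tensor}.
\end{proof}

The proofs in~\cite{NR} construct colimits one category at a time, by way of an explicit description of unitizations, and reach the tensor product of mosaics in three stages. The five counterexamples are treated separately, using such tools as a classification of strict subhypergroups, scalar elements, a quotient of the field with nine elements, and a ring given by generators and relations.

We replace the constructions by a single statement, that every presentation has a universal solution (Theorem~\ref{thm:presentation}). This does not yield the explicit formulas of~\cite{NR}, but the theorems above do not require them. We replace the separate counterexample arguments by an embedding of each mosaic $M$ in a hypergroup $M^\sharp$ (Lemma~\ref{lem:sharp}). It gives the following stronger result, which appears to be new.

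\begin{theorem}[Corollary~\ref{cor:criterion}]
A small diagram in $\HGrp$ (resp., $\Can$) has a colimit there if and only if its colimit in $\Msc$ (resp., $\cMsc$) is associative. For canonical hypergroups $G$ and $H$, the functor $\Bim_{\Can}(G,H;-)$ is representable if and only if the tensor product of $G$ and $H$ in $\cMsc$ is associative.
\end{theorem}

For example, two nontrivial hypergroups never have a coproduct. The criterion also supplies a correct example for the claim about coequalizers in Theorem~\ref{thm:A}. One is needed, because the pair proposed in~\cite[Proposition~4.23]{NR} does have a coequalizer (Remark~\ref{rem:error}). For completeness, Subsection~\ref{sub:matroids} also recovers the applications in~\cite{NR} to multirings and matroids.

\separate

Several of the ideas are borrowed. The proof of Theorem~\ref{thm:presentation} is the classical construction of a free algebra inside a product, due to Birkhoff and familiar from Freyd's adjoint functor theorem~\cite[V.6]{MacLane}. The passage from bimorphisms to closed structures is standard; see~\cite{BN}, and~\cite{FMS} for relational structures. The elements adjoined in $M^\sharp$ are the \emph{flexible atoms} of the theory of relation algebras, a device associated with Comer and Maddux (see~\cite{Comer, BK}); the dictionary between mosaics and nonassociative relation algebras can be found in~\cite{Rosenfield}. From~\cite{NR} we keep the use of the Krasner hyperfield to detect kernels, the description of cokernels by double cosets, the descent of inversion along a universal property, and the idea of testing equalizers and homs on two self-inverse elements. The proofs of Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C} assume no result from any of these sources.

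\section{A short review of hyperstructures}

A \emph{hypermagma} is a set $M$ in which each pair of elements $x,y$ is assigned a subset $x \star y \subseteq M$, possibly empty. Subsets are multiplied by taking unions. We call $(x,y,z)$ a \emph{triple} of $M$ when $z \in x \star y$, and we specify hypermagmas by listing their triples. A \emph{morphism} is a function that takes triples to triples.

A hypermagma is \emph{unital} if some element $e$ satisfies $e \star x = \{x\} = x \star e$ for all $x$. Morphisms of unital hypermagmas must preserve $e$. We say that such a morphism \emph{kills} the elements it sends to $e$.

\begin{definition}
A \emph{mosaic} is a unital hypermagma admitting a self-map $x \mapsto x^{-1}$ such that
\begin{equation}\label{eq:rev}
(x,y,z) \text{ is a triple} \implies (z,y^{-1},x) \text{ and } (x^{-1},z,y) \text{ are triples.}
\end{equation}
A \emph{hypergroup} is an associative mosaic, and it is \emph{canonical} if it is commutative. The categories $\Msc$, $\cMsc$, $\HGrp$, and $\Can$ are full in $\uHMag$.
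\end{definition}

Commutative mosaics are often written additively. In any mosaic, \eqref{eq:rev} applied to $(e,x,x)$ and $(x,e,x)$ gives the triples $(x,x^{-1},e)$ and $(x^{-1},x,e)$. Applied to a triple $(x,y,e)$, it gives $y = x^{-1}$. So inversion is an involution that fixes $e$ and is preserved by morphisms. Both rules in~\eqref{eq:rev} are therefore equivalences, and
\begin{equation}\label{eq:chain}
(x,y,z), \quad (x^{-1},z,y), \quad (y,z^{-1},x^{-1}), \quad (y^{-1},x^{-1},z^{-1})
\end{equation}
are all triples as soon as one of them is. In particular $(x \star y)^{-1} = y^{-1} \star x^{-1}$. In a hypergroup no product is empty, since $x \in x \star (y \star y^{-1}) = (x \star y) \star y^{-1}$.

From now on, $\C$ is any one of $\HMag$, $\uHMag$, $\Msc$, and $\cMsc$. The \emph{operations} of $\C$ are the constant $e$ in the last three cases, together with inversion in the last two.

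\subsection{Subobjects and quotients}

A \emph{weak subobject} of $M \in \C$ is a subset closed under the operations, equipped with all triples of $M$ that lie in it. It is again an object of $\C$. A morphism is \emph{coshort} if it is an isomorphism onto a weak subobject, and \emph{short} if it is surjective both on elements and on triples.

A subset $K$ of a hypermagma is a \emph{strict subhypermagma} if $K \star K \subseteq K$, and it is \emph{absorptive} if it contains every $x$ for which $x \star K$ or $K \star x$ meets $K$. Together these conditions say that
\[
\text{no triple has exactly two of its three entries in } K,
\]
and we then call $K$ \emph{saturated}. Intersections and preimages of saturated sets are saturated, and $\{e\}$ is saturated in any unital hypermagma. A nonempty saturated set is closed under the operations, as the triples $(k,e,k)$ and $(k,k^{-1},e)$ show.

All of our quotients and unions are formed in the following way. (For quotients of a single object, compare~\cite[Section~3]{JNR}.)

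\begin{lemma}\label{lem:glue}
Let $N$ be a set equipped with the operations of $\C$, and let $f_i \colon M_i \to N$ be jointly surjective functions from objects of $\C$ that preserve the operations. Take the triples of $N$ to be the images of the triples of the $M_i$. In the unital cases, assume that
\begin{equation}\label{eq:unit}
x = z \text{ whenever } (e,x,z) \text{ or } (x,e,z) \text{ is a triple of } N,
\end{equation}
which is automatic if $f_i^{-1}(e) = \{e\}$ for all $i$. Then $N \in \C$, and a function $g$ from $N$ to an object of $\C$ is a morphism if and only if every $gf_i$ is.
\end{lemma}

\begin{proof}
Each element and each triple of $N$ comes from some $M_i$. This proves the claim about $g$. It also shows that $N$ inherits the triples $(e,x,x)$ and $(x,e,x)$, the rule~\eqref{eq:rev}, and commutativity, whenever $\C$ requires them. The only remaining axiom is~\eqref{eq:unit}. If $f_i^{-1}(e) = \{e\}$ for all $i$, then the triples in~\eqref{eq:unit} lift to triples of the same form, so this is inherited as well.
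\end{proof}

\section{The four categories of hypermagmas}

\subsection{Limits, colimits, and free objects}

Limits require no work.

\begin{proposition}\label{prop:limits}
The category $\C$ is complete. Both the elements and the triples of a limit are computed as in $\Set$.
\end{proposition}

\begin{proof}
Products are Cartesian products, with operations and triples defined coordinatewise. The equalizer of two morphisms is the weak subobject on which they agree.
\end{proof}

A \emph{presentation} consists of a set $X$ and a set of formal relations among its elements, of the forms $x = y$, $z \in x \star y$, and (in the unital cases) $x = e$. A \emph{solution} in $N \in \C$ is a function $X \to N$ under which all of the relations become true.

\begin{theorem}\label{thm:presentation}
Every presentation has a solution $u \colon X \to P$ in $\C$ such that each solution $X \to N$ equals $gu$ for a unique morphism $g \colon P \to N$.
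\end{theorem}

\begin{proof}
For a solution $f \colon X \to N$, let $N_f$ be the weak subobject of $N$ obtained by closing $f(X)$ under the operations. Then $f \colon X \to N_f$ is still a solution, and $|N_f| \leq 2|X|+1$. So there is a set of solutions $f_i \colon X \to N_i$ containing an isomorphic copy of each $X \to N_f$. The function $u = (f_i) \colon X \to \prod N_i$ is a solution. Put $P = (\prod N_i)_u$. Any solution $f$ factors through $u$, by way of a projection $P \to N_i \cong N_f \subseteq N$. The factorization is unique because $u(X)$ generates $P$ under the operations.
\end{proof}

\begin{corollary}\label{cor:colimits}
The category $\C$ is cocomplete and has a free object on every set.
\end{corollary}

\begin{proof}
For the free object on $X$, impose no relations. For the colimit of a diagram $(M_j)$, take $X = \bigsqcup M_j$. Impose the triples of each $M_j$, the relations $e_{M_j} = e$ in the unital cases, and $x = \alpha(x)$ for each arrow $\alpha$ of the diagram and each $x$ in its domain. The solutions are exactly the cocones.
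\end{proof}

Given a hypermagma $M$ and $E \subseteq M$, the \emph{unitization} $\pi \colon M \to M_E$ is the universal morphism of hypermagmas from $M$ to a unital hypermagma that kills $E$. It exists by Theorem~\ref{thm:presentation} for $\uHMag$: on $X = M$, impose the triples of $M$ and $x = e$ for $x \in E$.

\subsection{Monomorphisms and epimorphisms}\label{sub:morphisms}

The next three propositions make up Theorem~\ref{thm:B}.

\begin{proposition}
In $\C$, the monomorphisms are the injections, the epimorphisms are the surjections, and the regular monomorphisms are the coshort morphisms.
\end{proposition}

\begin{proof}
Injections are monic, surjections are epic, and equalizers are coshort. Monomorphisms are injective because elements correspond to morphisms from the free object on one generator.

Given a weak subobject $L \subseteq M$, glue two copies of $M$ along $L$. By Lemma~\ref{lem:glue} this produces an object $N \in \C$ and two morphisms $M \to N$ that agree exactly on $L$. So coshort morphisms are equalizers. If $L$ is the image of an epimorphism, the two morphisms must coincide, and so $L = M$.
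\end{proof}

\begin{proposition}\label{prop:short}
The regular epimorphisms of $\C$ are the short morphisms, and $\C$ is regular.
\end{proposition}

\begin{proof}
If $p$ is short, then a morphism constant on its fibers equals $hp$ for a unique function $h$, and $h$ is a morphism because triples lift along $p$. So $p$ is the coequalizer of its kernel pair.

Conversely, let $p \colon M \to N$ be the coequalizer of some pair. Give $p(M)$ the images of the triples of $M$. These are triples of $N$, so~\eqref{eq:unit} holds, and Lemma~\ref{lem:glue} factors $p$ in $\C$ as $mq$ with $q$ short and $m$ injective. Then $q$ coequalizes the same pair, so $q = sp$ for some morphism $s$. From $smq = q$ and $msp = p$ we see that $m$ is an isomorphism. Hence $p$ is short.

Since $\C$ is complete and cocomplete, regularity asks only that short morphisms be stable under pullback. This follows from Proposition~\ref{prop:limits}, because surjections of sets are stable under pullback.
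\end{proof}

\begin{proposition}
Suppose that $\C \neq \HMag$, and let $M \in \C$. Up to isomorphism, the kernels with codomain $M$ are the inclusions of nonempty saturated subsets, and the cokernels with domain $M$ are the unitizations $M \to M_E$ with $E \neq \varnothing$.
\end{proposition}

\begin{proof}
The kernel of $f$ is the nonempty saturated set $f^{-1}(e)$. For the converse, let $\K = \{0,1\}$ be the commutative mosaic with identity $0$ and $1+1 = \{0,1\}$, the additive structure of the Krasner hyperfield. Its triples are those that do not have exactly two zeros. So if $K$ is nonempty and saturated, the indicator function of $M \setminus K$ is a morphism $M \to \K$ with kernel $K$.

A cokernel in $\C$ is the same thing as a universal morphism of $\C$ killing a nonempty subset $E \subseteq M$. Indeed, the cokernel of $f$ arises by taking $E$ to be its image, and a given $E$ arises from the morphism to $M$ from the free object on $E$. We must show that the unitization $\pi \colon M \to M_E$ is this universal morphism.

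If a morphism of hypermagmas from $M$ to a unital hypermagma kills $E$, then the preimage of $e$ is nonempty and saturated, so it contains $e$. This settles the case $\C = \uHMag$, and it shows that $\pi$ is short by Proposition~\ref{prop:short}. Now let $M$ be a mosaic. The saturated set $\pi^{-1}(e)$ is closed under inversion, so $x \mapsto \pi(x^{-1})$ kills $E$. By~\eqref{eq:chain}, this map is a morphism from $M$ to $M_E$ with its multiplication reversed. It therefore factors through $\pi$, which means that inversion descends to $M_E$. Lemma~\ref{lem:glue} applied to $\pi$ now gives $M_E \in \C$, and $\C$ is full in $\uHMag$.
\end{proof}

\subsection{Tensor products and internal homs}

A \emph{bimorphism} $L \times M \to N$ is a function that is a morphism of $\C$ in each variable separately. We write $\Bim(L,M;N)$ for the set of these. They are the solutions of a presentation on $X = L \times M$, so Theorem~\ref{thm:presentation} provides a universal bimorphism
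\[
L \times M \to L \otimes M, \qquad (x,y) \mapsto x \otimes y.
\]

\begin{theorem}\label{thm:monoidal}
Let $\C$ be $\HMag$, $\uHMag$, or $\cMsc$, and let $I$ be free on one generator~$1$. Then $(\C,\otimes,I)$ is closed symmetric monoidal, with internal hom given by~\eqref{eq:hom}.
\end{theorem}

\begin{proof}
The subset $\C(M,N)$ of the power $N^M$ is closed under the operations: the constant map $e$ is a morphism, and by~\eqref{eq:chain} negation is an automorphism of any commutative mosaic. Call the resulting weak subobject $[M,N]$. Its hyperoperation is~\eqref{eq:hom}. A function into $[M,N]$ is a morphism exactly when each of its coordinates is, so there are natural bijections
\[
\C(L,[M,N]) \cong \Bim(L,M;N) \cong \C(L \otimes M,N).
\]

Exchanging variables gives $L \otimes M \cong M \otimes L$. The bijection
\[
\C((L \otimes M) \otimes N,P) \cong \Bim(L,M;[N,P])
\]
shows that $(L \otimes M) \otimes N$ represents the functions on $L \times M \times N$ that are morphisms in each variable. By symmetry so does $L \otimes (M \otimes N)$, and we obtain an isomorphism $(x \otimes y) \otimes z \mapsto x \otimes (y \otimes z)$. Likewise $\C(I \otimes M,P) \cong \C(I,[M,P]) \cong \C(M,P)$ gives an isomorphism $1 \otimes x \mapsto x$.

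By induction on the number of factors, a morphism out of an iterated product is determined by its values on pure tensors, and in a factor $I$ only the entry $1$ is needed. The naturality and coherence diagrams commute on such tensors, so they commute.
\end{proof}

\section{Hypergroups among mosaics}

\subsection{Products, kernels, and cokernels}

We first deal with the constructions that preserve associativity.

\begin{proposition}\label{prop:cokernels}
Both $\HGrp$ and $\Can$ have small products, kernels, and cokernels.
\end{proposition}

\begin{proof}
It suffices to see that these constructions, performed in $\Msc$ or $\cMsc$, yield associative objects. For products this is checked coordinatewise. A kernel is saturated, so its products agree with those of the ambient hypergroup.

Let $f$ be a morphism into a hypergroup $G$, and let $K$ be the smallest saturated set containing its image. A morphism out of $G$ kills the image if and only if it kills $K$, and it is then constant on each double coset $[x] = K \star x \star K$. These sets partition $G$, because $K \star K = K = K^{-1}$ and because $y \in [x]$ implies $x \in [y]$ by~\eqref{eq:rev}. Also $[e] = K$ and $[x]^{-1} = [x^{-1}]$. Give the set $Q$ of double cosets the images of the triples of $G$. Then
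\[
[x] \star_Q [y] = \{[z] \mid z \in x \star K \star y\},
\]
so~\eqref{eq:unit} holds, and $G \to Q$ is the cokernel of $f$ by Lemma~\ref{lem:glue}. Both bracketings of the product of $[x]$, $[y]$, $[z]$ in $Q$ equal $\{[w] \mid w \in x \star K \star y \star K \star z\}$.
\end{proof}

\subsection{Constructions that fail for hypergroups}

Everything in this subsection rests on the following embedding.

\begin{lemma}\label{lem:sharp}
Every mosaic $M$ is a weak subobject of a hypergroup
\[
M^\sharp = M \sqcup \{\omega,\omega^{-1}\},
\]
which is canonical if $M$ is commutative. Exchanging $\omega$ and $\omega^{-1}$ defines an automorphism $\sigma$ of $M^\sharp$ whose set of fixed points is $M$.
\end{lemma}

\begin{proof}
Let the two new elements be inverse to each other, and take as triples:
\begin{enumerate}[label=(\roman*)]
\item the triples of $M$;
\item $(e,w,w)$, $(w,e,w)$, and $(w,w^{-1},e)$, for $w$ new;
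\item every $(x,y,z)$ with at least one new entry and no entry equal to $e$.
\end{enumerate}
Then $e$ is an identity, and each family is stable under~\eqref{eq:rev} and under $\sigma$. Families (ii) and (iii) are also stable under exchanging the first two entries. So only associativity remains.

To compare $(x \star y) \star z$ with $x \star (y \star z)$, we may assume $x,y,z \neq e$. By~(iii) we have $\omega \in x \star y$ and $\omega \in y \star z$, while $\omega \star z$ and $x \star \omega$ contain every element other than $e$. Hence both sides contain every element other than $e$. Finally, \eqref{eq:chain} gives
\[
e \in (x \star y) \star z \iff z^{-1} \in x \star y \iff x^{-1} \in y \star z \iff e \in x \star (y \star z). \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $P$ be a mosaic (resp., commutative mosaic). The restriction of $\Msc(P,-)$ to $\HGrp$ (resp., $\Can$) is representable if and only if $P$ is associative.
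\end{theorem}

\begin{proof}
If $P$ is associative, it represents the functor itself. Conversely, a representation is a morphism $u \colon P \to H$ to a (canonical) hypergroup through which every other such morphism factors uniquely. Write the inclusion $P \to P^\sharp$ as $gu$. Then $\sigma g u = gu$, so $\sigma g = g$ by uniqueness. Thus $g$ takes its values in $P$, and it defines a morphism $r \colon H \to P$ with $ru = \id$. Now $uru = u$, and uniqueness gives $ur = \id$. So $P \cong H$ is associative.
\end{proof}

\begin{corollary}\label{cor:criterion}
A small diagram in $\HGrp$ (resp., $\Can$) has a colimit there if and only if its colimit in $\Msc$ (resp., $\cMsc$) is associative. For $G,H \in \Can$, the functor $\Bim_{\Can}(G,H;-)$ is representable if and only if $G \otimes H \in \cMsc$ is associative.
\end{corollary}

\begin{proof}
Take $P$ to be the colimit or the tensor product of mosaics. Morphisms from $P$ to a hypergroup are then cocones or bimorphisms, respectively.
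\end{proof}

The counterexamples can now be read off. We use the fact that morphisms from $\Z_2$ to a mosaic correspond to its self-inverse elements.

\begin{proposition}\label{prop:bad limits}
In each of $\HGrp$ and $\Can$:
\begin{enumerate}
\item no two nontrivial objects have a coproduct;
\item the maps $\Z_2 \to \Z_2^3$ sending $1$ to two distinct basis vectors have no coequalizer;
\item some pair of automorphisms of a five-element canonical hypergroup has no equalizer.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Glue $G$ and $H$ along their identities. By Lemma~\ref{lem:glue}, the result $G \vee H$ is their coproduct as (commutative) mosaics. If $x \in G$ and $y \in H$ differ from $e$, then $x \star y = \varnothing$. So $G \vee H$ is not a hypergroup, and Corollary~\ref{cor:criterion} applies.

(2) Let $a,b,c$ be the basis, with the two maps sending $1$ to $a$ and to $b$. By Lemma~\ref{lem:glue}, their coequalizer in both $\Msc$ and $\cMsc$ is the quotient $x \mapsto [x]$ that identifies $a$ with $b$ and nothing else. In it,
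\begin{align*}
([c]+[c]) + [a+c] &= \{[a+c]\}, \\
[c] + ([c]+[a+c]) &= [c]+[a] = \{[a+c],[b+c]\}.
\end{align*}
These sets differ, so Corollary~\ref{cor:criterion} applies again.

(3) Let $W = \Z_2 \vee \Z_2 = \{0,a,b\}$. In $W^\sharp$, the elements $a$ and $b$ are self-inverse and $a+b = \{\omega,-\omega\}$. Suppose that $j \colon E \to W^\sharp$ is an equalizer of $\id$ and $\sigma$, so that $j(E) \subseteq W$. The morphisms $\Z_2 \to W^\sharp$ given by $a$ and by $b$ factor through $j$, so $a = j(x)$ and $b = j(y)$ for some $x,y \in E$. Then $j$ maps the nonempty set $x \star y$ into $W \cap (a+b) = \varnothing$, which is impossible.
\end{proof}

\begin{remark}\label{rem:error}
The pair $f,g \colon \Z \to \Z_3 \oplus \Z_2$ of~\cite[Proposition~4.23]{NR} has $f(1) = (1,1)$ and $g(1) = (2,1)$. Here $f$ is surjective and $g = -f$, so a morphism coequalizes them exactly when it is constant on each set $\{x,-x\}$. The orbit hypergroup $(\Z_3 \oplus \Z_2)/\{\pm 1\}$ is therefore a coequalizer in both $\HGrp$ and $\Can$. The auxiliary morphism called $f_2$ in that proof does not coequalize the pair, since it separates $f(2)$ from $g(2)$.
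\end{remark}

\begin{proposition}\label{prop:bad tensor}
With $W$ as above, $\Can(\Z_2,W^\sharp)$ is not a hypergroup under~\eqref{eq:hom}. For $V = \Z_2 \times \Z_2$, the functor $\Bim_{\Can}(V,V;-)$ is not representable.
\end{proposition}

\begin{proof}
Neither element of $a+b \subseteq W^\sharp$ is self-inverse, so the morphisms given by $a$ and $b$ have empty sum.

For the second claim, let $\beta \colon V \times V \to \Gamma$ collapse all pairs with a zero coordinate to one point $0$. Thus $\Gamma$ consists of $0$ and a $3 \times 3$ grid. Take negation on $\Gamma$ to be the identity, and apply Lemma~\ref{lem:glue} to the six injections $\beta(v,-), \beta(-,v) \colon V \to \Gamma$ with $v \neq 0$. This makes $\Gamma$ a commutative mosaic and $\beta$ a universal bimorphism, so $\Gamma \cong V \otimes V$. Two points of the grid that share neither a row nor a column have empty sum. Hence $\Gamma$ is not a hypergroup, and Corollary~\ref{cor:criterion} applies.
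\end{proof}

This completes the proofs of Theorems~\ref{thm:A}, \ref{thm:B}, and~\ref{thm:C}.

\subsection{Multirings and matroids}\label{sub:matroids}

We end with the two applications stated in~\cite[Theorems~1.5 and~1.6]{NR}. Nothing above depends on them.

A \emph{multiring} is a canonical hypergroup with a monoid structure satisfying $0x = 0 = x0$, $x(y+z) \subseteq xy+xz$, and $(y+z)x \subseteq yx+zx$. Morphisms preserve both structures, and \emph{hyperrings} form the full subcategory in which the inclusions are equalities.

\begin{corollary}
Multirings and hyperrings embed fully faithfully in the category of monoid objects of $\cMsc$.
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:monoidal}, a monoid object is a commutative mosaic with a monoid structure whose multiplication is a bimorphism, and morphisms of monoid objects are the maps preserving both structures. The three conditions above say precisely that multiplication is a bimorphism.
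\end{proof}

A \emph{simple pointed matroid} is a pointed set $(M,0)$ with a closure operator $C$ such that $C(\varnothing) = \{0\}$ and $C(x) = \{0,x\}$, and such that $x \in C(S \cup y) \setminus C(S)$ implies $y \in C(S \cup x)$. Its closed sets are called \emph{flats}. Morphisms are the pointed maps with $f(C(S)) \subseteq C(f(S))$ for all $S$, or equivalently those under which preimages of flats are flats.

As in~\cite{NR}, we use two facts about projective geometries from~\cite[Propositions~3.1.13 and~6.2.3]{FF}. The subspaces of a projective geometry $G$ are the flats of a simple matroid. The morphisms of projective geometries are the partial maps for which the preimage of each subspace, together with the points where the map is undefined, is a subspace. Adjoining a point $0$ to each geometry, $G \mapsto G_0$, therefore embeds projective geometries fully faithfully in simple pointed matroids.

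\begin{proposition}
There is a faithful functor from simple pointed matroids to $\cMsc$ that is fully faithful on projective geometries.
\end{proposition}

\begin{proof}
In the manner of Nakano's hyperoperation on a lattice~\cite{Nakano}, declare $(x,y,z)$ to be a triple when each entry lies in the closure of the other two. This condition is invariant under permutations and preserved by morphisms, and $(0,x,z)$ is a triple if and only if $x = z$. So $M$ is a commutative mosaic with $-x = x$, and we have a faithful functor. By the exchange axiom, $x+x = \{0,x\}$ and $x+y = C(x,y) \setminus \{0,x,y\}$ for distinct nonzero $x$ and $y$, so it is the functor of~\cite{NR}.

In a projective geometry, the closure of two distinct points is the line through them. The flats of $G_0$ are thus the subsets that contain $0$ and are closed under addition. Preimages under morphisms of mosaics retain these two properties, so the functor is full on projective geometries.
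\end{proof}

Finally, we point out that Corollary~\ref{cor:criterion} has no literal dual. Let $F = \{0,\pm 1\}$ be the commutative mosaic with $1-1 = \{0\}$ and $1+1 = -1-1 = \varnothing$. Every morphism from a hypergroup to $F$ is zero. So $\id$ and $\sigma$ on $F^\sharp$ have the trivial hypergroup as an equalizer in $\HGrp$, although their equalizer in $\Msc$ is the nonassociative mosaic $F$. Is there a comparably simple test for a diagram of hypergroups to have a limit?

\end{document}
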